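\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{crl}{Corollary}

\begin{document}

\title{Hausdorff measures and H\"older exponents of self-similar
fragmentation trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the continuum random tree that Haas and Miermont attached to a
conservative self-similar fragmentation with index $\alpha<0$. With no
integrability assumption, we show that its leaves have Hausdorff dimension
$1/|\alpha|$, and we find the maximal H\"older exponent of its height function.
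We then give a test for the Hausdorff measure of the leaves in gauges with
logarithmic corrections, valid for all dislocation measures when $|\alpha|<1$,
and deduce exact gauges for trees with bounded degrees. Last, we prove the
integral test conjectured by Duquesne and Le Gall for stable trees and their
level sets.
\end{abstract}

\bigskip
\noindent{\bf A.M.S. Classification. }60G18, 60J25, 60J80, 28A78.

\section{Introduction}

In a self-similar fragmentation with negative index, small pieces split so fast
that all the mass disappears in finite time. Haas and Miermont \cite{HM} showed
that the genealogy of such a process is a compact continuum random tree (CRT).
They computed its Hausdorff dimension under an integrability assumption, and
placed the H\"older exponent of its height function between two bounds. Our
first aim is to settle both questions for all the trees that they construct.
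Our second aim is to go from the dimension to the Hausdorff measure.

Let us fix the setting. Let $S$ be the set of non-increasing sequences
$\s=(s_1,s_2,\ldots)$ of non-negative numbers with sum at most $1$. Throughout,
$F$ is a self-similar fragmentation with index $\alpha=-a<0$, no erosion, and a
dislocation measure $\nu\neq0$ carried by $\{\sum_is_i=1,\ s_1<1\}$. Thus
$\int(1-s_1)\nu(\dd\s)<\infty$, and a fragment of mass $m$ splits into $m\s$ at
rate $m^{-a}\nu(\dd\s)$. We write $(\T,\mu)$ for the CRT $(\T_F,\mu_F)$ of
\cite[Theorem 1]{HM}, $\Lf$ for its set of leaves, and $\hgt$ for the distance
to the root $\varnothing$. The masses of the components of $\{\hgt>h\}$ are the
terms of $F(h)$. Balls are closed, and $L$ is a leaf sampled from $\mu$. We also
set
\[
\sigma=\sigma(\s)=1-s_1,\qquad \bar\nu(x)=\nu(\sigma>x).
\]

\begin{thm}\label{T1}
For every $\nu$ and every $\alpha<0$, one has $\dim_{\Ha}\Lf=1/|\alpha|$ a.s.
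\end{thm}

This was proved in \cite[Theorem 2]{HM} when
$\int(s_1^{-1}-1)\nu(\dd\s)<\infty$. Stephenson \cite{St}, who also treats
non-conservative fragmentations, obtained it when
$\int(\sum_is_i^q-1)\nu(\dd\s)<\infty$ for some $q<1$. See \cite{BCR,CHQ} for
the dimensions of self-similar Markov trees. Both conditions fail for the
measure of Proposition \ref{P1} below. Our proof is short: like \cite{HM,St} we
truncate the tree, and we then use the energy argument of Falconer \cite{Fa} and
Mauldin and Williams \cite{MW}.

We turn to the Hausdorff measures $\Ha^g$. Call $g$ a \emph{logarithmic gauge}
if $g(r)=r^{1/a}\ell(\log(1/r))$ for small $r$, where
$\ell:[1,\infty)\to(0,\infty)$ satisfies, for some $p\geq1$,
\begin{equation}\label{ell}
\ell(u)\leq\ell(v)\leq(v/u)^p\ell(u),\qquad 1\leq u\leq v.
\end{equation}
Call $g$ \emph{exact} if $0<\Ha^g(\Lf)<\infty$ a.s. Set
\[
Q(n,y)=P\big(\exists r\in[e^{-n},1]:\ \mu(B(L,r))>yr^{1/a}\big),
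\]
\[
\theta_g=\inf\Big\{\theta>0:\sum_{k\geq1}Q\big(2^k,\theta\ell(2^k)\big)<\infty
\Big\}\in[0,\infty],
\]
and consider the condition
\begin{equation}\label{hyp}
a<1,\qquad\text{or}\qquad\int_S\sum_is_i|\log s_i|^k\,\nu(\dd\s)<\infty
\ \text{ for all }k\geq1.
\end{equation}

\begin{thm}\label{T2}
Let $g$ be a logarithmic gauge.

{\rm(i)} There is a constant $c_g\in[0,\infty]$ such that $\Ha^g(\Lf)=c_g$ a.s.
If $c_g<\infty$, then a.s.\ $\Ha^g(\,\cdot\cap\Lf)=c_g\mu$ on Borel sets.

{\rm(ii)} Under \eqref{hyp}, there is $C=C(a,p)$ such that a.s.
\begin{equation}\label{chain}
\frac1{c_g}\leq\limsup_{r\downarrow0}\frac{\mu(B(L,r))}{g(r)}
\leq2^p\theta_g\leq\frac C{c_g}.
\end{equation}
In particular, $g$ is exact if and only if $0<\theta_g<\infty$.
\end{thm}

\begin{crl}\label{C1}
Under \eqref{hyp}, $c_g<\infty$ for $g(r)=r^{1/a}\log\log(1/r)$.
\end{crl}

The substance of Theorem \ref{T2} is the last inequality in \eqref{chain}.
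Density theorems \cite{RT} bound the Hausdorff measure of a set of full
$\mu$-measure, but say nothing about the remaining leaves. This exceptional set
is a known obstacle. For instance, Watanabe's zero-infinity test \cite{Wa} for
Galton--Watson boundaries holds after such a set has been removed. Neither the
restriction on $g$ nor condition \eqref{hyp} can simply be dropped:

\begin{prp}\label{P1}
Let $N_k=\lceil\exp(e^{k^2})\rceil$ and
\[
\nu=\sum_{k\geq1}k^{-2}\big(\delta_{(1/N_k,\ldots,1/N_k,0,\ldots)}
+N_k\,\delta_{(1-1/N_k,1/N_k,0,\ldots)}\big).
\]
For every $a>0$, with positive probability,
$\limsup_{r\downarrow0}r^{-b}\mu(B(L,r))=\infty$ for all $b>0$. If $a\geq1$,
then $c_g=\infty$ for $g(r)=r^{1/a}\log(1/r)$.
\end{prp}

These results are proved in Sect.\ \ref{haus}. In Sect.\ \ref{explicit} we make
the test explicit for bounded degrees. Here $\asymp$ means that the ratio stays
between two positive constants as $x\downarrow0$.

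\begin{thm}\label{T3}
Assume \eqref{hyp}, and that $\nu(s_{N+1}>0)=0$ for some $N$.

{\rm(i)} The gauge $r^{1/a}\log\log(1/r)$ is exact if and only if
$\bar\nu(x)=O(x^{-a}\log(1/x))$, which always holds when $a\geq1$.

{\rm(ii)} If $a<1$ and $\bar\nu(x)\asymp x^{-a}(\log(1/x))^b$ with $b\geq1$,
then $r^{1/a}(\log\log(1/r))^b$ is exact.

{\rm(iii)} If $\bar\nu(x)\asymp x^{-\gamma}$ with $a<\gamma<1$, then no
logarithmic gauge is exact. With $\kappa=(1-\gamma)/(\gamma-a)$, one has
$c_g=\infty$ if $\int^\infty\ell(u)^{-\kappa}\dd u<\infty$, and $c_g=0$
otherwise.
\end{thm}

For the Brownian CRT, the exact gauge $r^2\log\log(1/r)$ is due to Duquesne and
Le Gall \cite{DLG06}. Iterated logarithms also govern random recursive
constructions \cite{GMW}. Part (i) covers Aldous' beta-splitting trees and
Ford's alpha trees \cite{HMPW}, which are binary with
$\bar\nu(x)\asymp x^{-a}$. Their mass measures are therefore multiples of a
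Hausdorff measure. For general $\nu$ with unbounded degrees, we do not have an
explicit formula for $\theta_g$.

The main examples with unbounded degrees are the stable trees of index
$\beta\in(1,2)$, for which $a=1-1/\beta$ \cite{Mi}. There we can handle every
gauge. Let $\mathbf N$ be the excursion measure of the $\beta$-stable tree, and
$\T(h)=\{\hgt=h\}$.

\begin{thm}\label{T4}
Let $\beta\in(1,2)$, and let $g$ be positive and non-decreasing on $(0,\infty)$,
with $g(0)=g(0+)=0$.

{\rm(i)} If $\sum_n2^{-\beta n}g(2^{-n})^{1-\beta}=\infty$, then $\Ha^g(\T)=0$,
$\mathbf N$-a.e.\ and a.s.\ for the normalized stable tree.

{\rm(ii)} If $\sum_n2^{-n}g(2^{-n})^{1-\beta}=\infty$, then for every $h>0$,
$\Ha^g(\T(h))=0$ $\mathbf N$-a.e.
\end{thm}

Both statements were conjectured in \cite{DLG06}; we use the formulation
recorded in the introduction of \cite{Du}. They are sharp. When the series
converge and $g$ is continuous and doubling, the measures are infinite, on
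$\{\T(h)\ne\emptyset\}$ in case (ii) \cite[Propositions 5.1 and 5.2]{DLG06}. For
the gauges
$r^{\beta/(\beta-1)}(\log\frac1r)^{1/(\beta-1)}(\log\log\frac1r)^u$, it was
shown in \cite{DLG06} that $\Ha^g(\T)$ is zero if $u<0$ and infinite if
$u>1/(\beta-1)$. Duquesne \cite{Du} then proved that it is zero or infinite for
all regularly varying gauges, without deciding which in the remaining range.

Our last result, proved in Sect.\ \ref{height}, concerns the continuous height
function $H_F$ of \cite[Theorem 3]{HM}, which exists when $\nu(S)=\infty$. Set
\[
\Phi(q)=\int_S(1-e^{-q\sigma})\,\nu(\dd\s),\qquad
\vartheta=\liminf_{q\to\infty}\frac{\log\Phi(q)}{\log q}.
\]

\begin{thm}\label{T5}
If $\nu(S)=\infty$, then a.s.\ $H_F$ is H\"older-continuous of every order
$\gamma<\vartheta\wedge|\alpha|$, and of no order
$\gamma>\vartheta\wedge|\alpha|$.
\end{thm}

In \cite[Theorem 4]{HM} the exponent is bounded below by
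$\vartheta_{\rm low}\wedge|\alpha|$ and, under the integrability assumption,
above by $\vartheta_{\rm up}\wedge|\alpha|$. Here $\vartheta_{\rm low}$ and
$\vartheta_{\rm up}$ are the lower and upper limits of
$\log\bar\nu(x)/\log(1/x)$ at $0$. Neither bound is sharp in general. For
$\nu=\sum_{k\geq1}x_k^{-1/2}\delta_{(1-x_k,x_k,0,\ldots)}$ with $x_k=2^{-2^k}$,
the function $\Phi(q)$ is of order $x_k^{-1/2}+qx_k$ on $[1/x_k,1/x_{k+1}]$, and
$(\vartheta_{\rm low},\vartheta,\vartheta_{\rm up})=(\frac14,\frac13,\frac12)$.

\section{The CRT $\T_F$}\label{prelim}

We collect the known facts that we use. The letters $c,C$ denote positive
constants that may change from line to line.

A \emph{subtree} is a component of $\{\hgt>h\}$ for some $h\geq0$. Its root is
the point of height $h$ in its closure, and its height is measured from that
root. By the definition of a CRT, $\mu$ has no atoms, $\mu(\Lf)=1$, subtrees
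have positive mass, and a point whose descendants carry no mass is a leaf. A
\emph{copy with mass $m$} is a tree distributed as $\T$ with distances
multiplied by $m^a$ and measure multiplied by $m$.

The height $\zeta$ of $\T$ satisfies $P(\zeta>t)\leq Ce^{-ct}$ \cite{Ha}. Fix
$A$ with $P(\zeta\leq A)\geq3/4$, and call a subtree of mass $m$ \emph{short} if
its height is at most $Am^a$. By Markov's inequality, in a family of copies with
given masses,
\begin{equation}\label{short}
P(\text{the short copies carry at least half of the total mass})\geq1/2.
\end{equation}

\subsection{The tagged leaf}\label{tag}

The path $[[\varnothing,L]]$ is described by a Poisson point process of atoms
$(t,\s,i)$ with intensity $\dd t\,\nu(\dd\s)\,s_i$ (see \cite{Be02,HPW}). Let
$\xi_t$ be the sum of $-\log s_i$ over the atoms up to time $t$. This is a
subordinator, and we call $\Pi$ its L\'evy measure. Time $t$ corresponds to the
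point of $[[\varnothing,L]]$ at height $h=\int_0^te^{-a\xi_u}\dd u$, and the
subtree above that point containing $L$ has mass $\lambda(h)=e^{-\xi_t}$. At an
atom, side subtrees with masses $e^{-\xi_{t-}}s_j$, $j\neq i$, are grafted.
Given the atoms, they are independent copies with these masses. At a stopping
time, the subtree containing $L$ is a further independent copy. By the Markov
property, the expected time that $\xi$ spends in an interval of length $1$ is
bounded.

\subsection{Stopping lines}

For $x\in(0,1)$, let $\Lambda_x=(\T_i)$ be the family of maximal subtrees of
mass at most $x$, with masses $m_i$ and roots $b_i$. Along the path to any leaf,
the mass of the subtree containing it decreases right-continuously to $0$. So
$\Lambda_x$ partitions $\Lf$, and $\sum_im_i=1$.

Let $\mathcal G_x$ be generated by the closed tree $\T\setminus\bigcup_i\T_i$
marked with the $(b_i,m_i)$. By the fragmentation property at stopping lines
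\cite[Lemma 3.14]{Be06}, given $\mathcal G_x$ the $\T_i$ are independent copies
with masses $m_i$. We write $m_i^a\zeta_i$ for their heights. The one that
contains $L$ has mass $e^{-\xi_\tau}$, where $\tau=\inf\{t:e^{-\xi_t}\leq x\}$.
For $k\geq1/a$ and $\delta>0$,
\begin{equation}\label{fine}
P\big(\sup_im_i^a\zeta_i>\delta\big)
\leq\delta^{-k}E[\zeta^k]\,E\sum_im_i^{ak}\leq C_k\delta^{-k}x^{ak-1}.
\end{equation}
In particular, the largest diameter in $\Lambda_x$ decreases to $0$ a.s.\ as
$x\downarrow0$.

We work on a complete probability space. The Hausdorff measures and contents of
$\Lf$ used below are then random variables, by the capacitability theorem
\cite{De}.

\section{Hausdorff dimension and measure of $\T_F$}\label{haus}

\subsection{The dimension}

\begin{proof}[Proof of Theorem \ref{T1}]
The upper bound is proved for every $\nu$ in \cite[Sect.\ 3.1]{HM}. Fix
$q\in(0,1)$. Call \emph{children} of $\T$ the members of $\Lambda_{1/2}$ with
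$m_i\geq\eps$ and $\hgt(b_i)\geq\eps$, and let $\psi(z)$ be the expected sum of
$m_i^z$ over the children. The sum of $m_i^q$ over all of $\Lambda_{1/2}$ is at
least $2^{1-q}$, so we can choose $\eps>0$ with $\psi(q)>1$. Then $\psi(q')=1$
for some $q'>q$.

Iterating inside each rescaled child gives a Galton--Watson tree of subtrees
$\T_u$, with masses $m_u$ and at most $1/\eps$ children each. As $\psi(2q')<1$,
the martingale $\sum_{|u|=n}m_u^{q'}$ converges in $L^2$ to some $W$ with mean
$1$. Let $W_u$ be the corresponding limit for $\T_u$, and $\eta$ the measure on
infinite rays that gives weight $m_u^{q'}W_u$ to the rays through $u$.

Along a ray, the roots converge to a point lying in all the $\T_u$ of the ray,
and this point is therefore a leaf. Suppose that two rays separate just after
$u$. The path between their leaves joins the root of a grandchild of $\T_u$ to
the root of its parent, so it has length at least $\eps^{1+a}m_u^a$. Hence the
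$(q/a)$-energy of the image of $\eta$ on $\Lf$ has expectation at most
\[
C\,E\sum_um_u^{2q'-q}W_u^2=C\,E[W^2]\sum_{n\geq0}\psi(2q'-q)^n<\infty.
\]
By Frostman's criterion, $\dim_\Ha\Lf\geq q/a$ with positive probability. Since
$\Lambda_x$ contains at least $1/x$ independent copies, for every $x$, this
probability is $1$.
\end{proof}

\subsection{Lower bound for the measure}

Fix a logarithmic gauge $g$. By \eqref{ell}, $g(zr)/g(r)\to z^{1/a}$ as
$r\downarrow0$. So multiplying distances by $m^a$ multiplies $\Ha^g$ by $m$.

\begin{proof}[Proof of Theorem \ref{T2} (i)]
Let $Z=\Ha^g(\Lf)$. Decomposing along $\Lambda_x$ gives $Z=\sum_im_iZ_i$, where
the $Z_i$ are i.i.d.\ copies of $Z$, independent of the masses. For $M<\infty$,
the sum $\sum_im_i(Z_i\wedge M)$ has mean $E[Z\wedge M]$ and variance at most
$M^2x$. Letting $x\to0$ and then $M\to\infty$, we get $Z\geq E[Z]$ a.s. So $Z$
is a constant $c_g$.

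If $c_g<\infty$, then $\Ha^g(\cdot\cap\Lf)$ and $c_g\mu$ have the same total
mass and agree on the members of all the $\Lambda_{1/k}$. Any two of these are
nested or disjoint, and by \eqref{fine} their traces generate the topology of
$\Lf$. The two measures are thus equal.
\end{proof}

We next prove the first two inequalities in \eqref{chain}. If
$\limsup_r\mu(B(v,r))/g(r)\leq z$ for all $v$ in a Borel set $D\subset\Lf$, then
$\Ha^g(D)\geq\mu(D)/z$. This is the easy half of the density theorem \cite{RT},
and it holds in any metric space. By (i), it forces $\mu(D)=0$ when $z<1/c_g$,
which is the first inequality. If $\theta>\theta_g$, the Borel--Cantelli lemma
shows that a.s., for large $k$ and all $r\in[e^{-2^k},e^{-2^{k-1}}]$,
\[
\mu(B(L,r))\leq\theta\ell(2^k)r^{1/a}\leq2^p\theta g(r).
\]
This gives the second one.

\subsection{Upper bound for the measure}\label{upper}

For $t\geq t_0=1\vee pa$, the function
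$g_t(r)=r^{1/a}\ell(t+\log^+(1/r))$ is non-decreasing and equivalent to $g$ at
$0$. The \emph{cost} of a set is the infimum of $\sum_jg_t({\rm diam}\,E_j)$
over all its countable covers, with no constraint on the diameters. Cost is
countably subadditive. Let $V(t)$ be the expected cost of $\Lf$. By \eqref{ell},
and by covering $\Lf$ with a single set,
\begin{equation}\label{Vreg}
V(t)\leq V(t')\leq(t'/t)^pV(t)\quad(t\leq t'),\qquad V(t)\leq C\ell(t).
\end{equation}
For $m\leq1$ we have $g_t(m^ar)\leq m\,g_{t+a\log(1/m)}(r)$. So, given
$\mathcal G_x$,
\begin{equation}\label{Vscal}
\text{the expected cost of $\Lf\cap\T_i$ is at most }
m_iV\big(t+a\log(1/m_i)\big).
\end{equation}
Covering each $\Lf\cap\T_i$ by its own subsets, and using \eqref{fine} and
Fatou's lemma as $x\to0$, we obtain
\begin{equation}\label{cV}
c_g\leq\sup_tV(t).
\end{equation}

The idea is now the following. When $V$ is large, it pays to cover the dense
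parts of the tree by single balls. This forces $V$ to grow, and \eqref{Vreg}
limits the possible growth.

\begin{lmm}\label{key}
Assume \eqref{hyp}. There are an integer $K\geq4$ and a constant $C_0$,
depending only on $a$, with the following property. Fix $\theta>0$ and set
$q(n)=Q(n,\theta\ell(n))$. For all large $n$ such that $q(n)\geq1/n$, and all
$t\geq t_0$,
\[
V(t)\geq\frac{C_0\,\ell(t+n)}{\theta\,\ell(n)}\quad\Longrightarrow\quad
V(t+Kn)\geq e^{q(n)/2}\,V(t).
\]
\end{lmm}

\begin{proof}
If $a<1$, choose $K\ge4$ with $(K-1)(1/a-1)\geq2/a+1$. Otherwise take $K=4$. Put
$y=\theta\ell(n)$ and $x=e^{-2n/a}$, and consider $\Lambda_x$. Say that $\T_i$
is \emph{tiny} if $m_i^a<e^{-Kn}$, and \emph{tall} if $\zeta_i>e^n$ and
$m_i^a\zeta_i>e^{-Kn}$. If $\T_i$ is not tall, its height is at most $e^{-n}$,
and at most $\rho=e^{-(K-1)n}$ if it is also tiny. We cover $\Lf$ in four steps.

\emph{Dense parts.} Let $\bar\mu=\sum_im_i\delta_{b_i}$. This is the image of
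$\mu$ under the projection onto $\T\setminus\bigcup_i\T_i$, which is
$1$-Lipschitz. Call $i$ \emph{crowded} if $\bar\mu(B(b_i,r))>yr^{1/a}$ for some
$r\in[e^{-n},1]$; one may take $r$ rational. On the event defining $Q(n,y)$, the
leaf $L$ lies in a crowded $\T_i$.

Vitali's greedy procedure selects, in a $\mathcal G_x$-measurable way, finitely
many disjoint balls $B(v_j,r_j)$ with $r_j\in[e^{-n},1]$ and
$\bar\mu(B(v_j,r_j))>yr_j^{1/a}$, such that the $B(v_j,5r_j)$ contain all
crowded roots. Let $J$ be the set of all $i$ with
$b_i\in\bigcup_jB(v_j,5r_j)$, and $w=\sum_{i\in J}m_i$. Then
\[
E[w]\geq q(n),\qquad\sum_jr_j^{1/a}\leq w/y.
\]
The balls $B(v_j,6r_j)$ cover every $\T_i$, $i\in J$, that is not tall. Their
cost is at most $12^{1/a}\ell(t+n)w/y$.

\emph{Tall subtrees.} Each is covered by itself, for a total expected cost at
most $2^{1/a}\ell(t+Kn)E[\zeta^{1/a};\zeta>e^n]$.

\emph{Tiny subtrees that are not tall.} Suppose first that $a<1$. Consider the
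roots of the subtrees of mass greater than $x$ that are rooted at a height in
$\rho\mathbb Z_+$. There are at most $(1+\zeta/\rho)/x$ of them, and by
maximality every $b_i$ is within distance $\rho$ of one of them. The balls of
radius $2\rho$ around these points cover the subtrees in question, at an
expected cost at most
\[
Cx^{-1}\rho^{1/a-1}\ell(t+Kn)\leq Ce^{-n}\ell(t+Kn).
\]
Suppose now that $a\geq1$, so that $\Pi$ has moments of all orders. By
\eqref{Vreg} and \eqref{Vscal}, the expected cost is at most
$C\ell(t)E[\xi_\tau^p;\xi_\tau>4n/a]$. On this event the jump at $\tau$ is at
least $\xi_\tau/2$, because $\xi_{\tau-}\leq2n/a$. The compensation formula and
$E[\tau]\leq Cn$ give the bound
$C\ell(t)\,n\int_{2n/a}^\infty z^p\,\Pi(\dd z)$.

For large $n$, uniformly in $t$, these last two steps together cost in
expectation at most
\[
\ell(t+n)\,n^{-p-2}\leq\ell(t+n)\,q(n)/y\leq\ell(t+n)\,E[w]/y.
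\]

\emph{The remaining subtrees} have $i\notin J$ and are not tiny. By
\eqref{Vscal}, their leaves have expected cost at most $(1-E[w])V(t+Kn)$.

With $C_0=2(12^{1/a}+1)$, we have shown that
\[
V(t)\leq\frac{C_0\,\ell(t+n)}{2y}\,E[w]+(1-E[w])\,V(t+Kn).
\]
Under the assumption on $V(t)$, the first term is at most
$\frac12E[w]V(t+Kn)$. Hence $V(t)\leq(1-q(n)/2)V(t+Kn)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T2}]
Fix $\theta>0$ and let $M=C_0K^p/\theta$. We show that $\sup V>M$ implies
$\sum_kq(2^k)<\infty$. By \eqref{cV}, this gives $c_g\leq C_0K^p/\theta$ for all
$\theta<\theta_g$, which is the last inequality in \eqref{chain}.

Set $v_k=\log V(2^k)$. For $i\geq0$, let $I_i$ be the interval of integers $k$
such that $M2^{ip}\leq V(2^k)<M2^{(i+1)p}$. These intervals contain all large
$k$. Take a large $k\in I_i$ with $q(2^k)\geq2^{-k}$, and put $n=2^k$. For
$t=n+jKn$ with $0\leq j<2^i$, we have $\ell(t+n)/\ell(n)\leq(2^iK)^p$. So Lemma
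\ref{key} applies to each of these $2^i$ values of $t$. Since
$n+2^iKn\leq2^{k+i+K}$, it yields
\[
q(2^k)\leq2^{1-i}(v_{k+i+K}-v_k).
\]
By \eqref{Vreg}, $0\leq v_{k+1}-v_k\leq p\log2$. Telescoping, we get for every
$j\geq1$
\[
\sum_{k\in I_i}(v_{k+j}-v_k)
\leq j\Big(\sup_{k\in I_i}v_{k+j}-\inf_{k\in I_i}v_k\Big)\leq j(j+1)\,p\log2.
\]
The terms with $q(2^k)<2^{-k}$ are summable, and therefore
\[
\sum_kq(2^k)\leq C+p\sum_{i\geq0}2^{1-i}(i+K+1)^2<\infty.\qedhere
\]
\end{proof}

\subsection{The iterated logarithm}

For iterated logarithms, a rough estimate of $Q$ is enough.

\begin{lmm}\label{rough}
Assume \eqref{hyp} and let $\ell(u)=(1+\log u)^b$ with $b\geq1$. If
$Q(n,\theta\ell(n))\geq1/n$ for infinitely many $n$, then
$c_g\leq5^bC_0/\theta$.
\end{lmm}

\begin{proof}
Otherwise, $V(t)>5^bC_0/\theta$ for all large $t$, by \eqref{cV}. Since
$\ell(3n^3)\leq5^b\ell(n)$, Lemma \ref{key} applies to all $t\in[n^3,2n^3]$ when
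$n$ is a large term of the sequence. It gives
$V(2n^3)\geq\exp(\lfloor n^2/K\rfloor/(2n))V(n^3)$, which contradicts
\eqref{Vreg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Fix $z\in[1/2,1)$ with $\nu(s_1\leq z)>0$. In a copy with mass $m\geq1$, at most
one fragment at a time is heavier than $zm$, and it falls to $zm$ or below at a
rate at least $m^{-a}\nu(s_1\leq z)$. Call the copy \emph{fast} if this happens
by height $m^{-a}$. The probability of being fast is at least
$1-\exp(-cm^{-2a})\geq\exp(-C\sqrt m)$.

Start from a copy with mass $M>1$. Replace recursively each subtree of mass
$m>1$ by its maximal subtrees of mass at most $zm$. Let $(m_u)$ be the masses of
the subtrees that get replaced. Those with mass in $(z^{-j},z^{-j-1}]$ are
disjoint, so there are at most $Mz^j$ of them. Hence
$\sum_u\sqrt{m_u}\leq CM$. Conditioning generation by generation, we see that
\[
\prod_u\frac{\one_{\{u\text{ is fast}\}}}{P(u\text{ is fast}\mid m_u)}
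\]
has mean $1$. This product is at most $e^{CM}$, so all $u$ are fast with
probability at least $e^{-CM}$.

On that event, the final subtrees have masses at most $1$ and roots at heights
at most $A'=\sum_{j\geq0}z^{ja}$. By \eqref{short}, with conditional probability
at least $1/4$, the set $\{\hgt\leq A+A'\}$ carries half of the mass and
contains $L$. Rescaling to unit mass, we get
\[
P\big(\mu(B(L,r))\geq1/2\big)\geq e^{-CM}/4\qquad\text{for }r=2(A+A')M^{-a}.
\]
Taking $M=(\log n)/(2C)$ gives $Q(n,c\log n)\geq1/n$ for large $n$, and Lemma
\ref{rough} applies.
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of Proposition \ref{P1}]
The subordinator $\xi$ has jumps of size $\log N_k$ at rate $2k^{-2}$, half of
them due to splits into equal parts. Its other jumps are smaller than $1$. Let
$\tau_k$ be the time of the first jump of size at least $\log N_k$, and
$m=e^{-\xi_{\tau_k-}}$. Then $E[\xi_{\tau_k-}]\leq Ck\log N_{k-1}$, so
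$m\geq N_k^{-1/k}$ with probability tending to $1$.

Independently, with probability $1/2$, the jump is a split into $N\geq N_k$
equal parts. In that case, by \eqref{short}, with probability at least $1/4$ the
ball of radius $r=2A(m/N)^a$ around $L$ has mass at least $m/2$. On all these
events, $r\leq2AN_k^{-a}$ and $r^{-b}\mu(B(L,r))\geq c_bN_k^{ab-1/k}$ for every
$b>0$. With positive probability they occur for infinitely many $k$, which
proves the first claim.

Now let $a\geq1$. Equip every side subtree, recursively, with its own tagged
leaf. Fix $t_*>0$ with $P(\xi_{t_*}\leq\log2)\geq3/4$. The atoms with
$\s=(1-1/N_k,1/N_k,0,\ldots)$ and $i=1$ occur at rate $w_k=k^{-2}(N_k-1)$.
Consider the time slots
\[
\big((2j-1)/w_k,\,2j/w_k\big],\qquad1\leq j\leq n_k=\lfloor t_*w_k/2\rfloor.
\]
In each slot, call \emph{$k$-child} the side subtree at the first such atom. It
exists with probability $1-e^{-1}$.

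Call a tree \emph{$k$-good} if $\xi_{t_*}\leq\log2$ and at least $n_k/8$ of its
$k$-children are $(k+1)$-good. Formally, this event is the decreasing limit of
the events obtained by declaring all trees good at some late stage. For $k$ at
least some $k_0$, a binomial $(n_k,1/4)$ variable exceeds $n_k/8$ with
probability at least $3/4$. By backward induction, a tree is then $k$-good with
probability at least $1/2$.

If $\T$ is $k_0$-good, call it stage $k_0$, and keep $\lceil n_k/8\rceil$ good
$k$-children in each subtree of stage $k$ to form stage $k+1$. As in the proof
of Theorem \ref{T1}, the limit set consists of leaves. Let $\eta$ be the uniform
probability measure on it. The subtrees of stage $k$ have mass at least
$M_k=\prod_{k_0\leq j<k}(2N_j)^{-1}$, and $\eta$-measure
$\eta_k\leq C^k(k!)^2M_k$. The roots of their children are aligned, with
spacings at least $\delta_k=(M_k/2)^a/w_k$.

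A set $D$ with diameter $r\in[\delta_k,\delta_{k-1})$ meets at most one subtree
of stage $k$, and at most $2r/\delta_k$ of its children. Since $a\geq1$,
\[
\eta(D)\leq\eta_k\min(1,CrM_k^{-a})\leq C\eta_k\,r^{1/a}/M_k
\leq C^{k+1}(k!)^2r^{1/a}.
\]
As $\log(1/r)\geq\log w_{k-1}\sim e^{(k-1)^2}$, we get $\eta(D)=o(g(r))$
uniformly. So $\Ha^g(\Lf)=\infty$ with positive probability, and $c_g=\infty$.
\end{proof}

\section{Explicit gauges}\label{explicit}

\subsection{Bounded degrees: lower bound}\label{bdlow}

Assume that $\nu(s_{N+1}>0)=0$. Let $X_m$ be the mass of $\{\hgt\leq3\}$ in a
copy with mass $m$, and $\chi(m,y)=E[X_m;X_m>y]$.

\begin{lmm}\label{cell}
For integers $n\geq1$ and $y\geq1$,
\[
Q(n,e^{1/a}y)\leq Cn\sum_{0\leq j\leq Cn}2^{j(a-1)}
\sup_{2^j<m\leq2^{j+1}}\chi(m,y).
\]
\end{lmm}

\begin{proof}
By monotonicity in $r$, it suffices to bound $P(\mu(B(L,r))>yr^{1/a})$ for the
$n+1$ radii $r=e^{-i}$, $0\leq i\leq n$. Rescale the tree to mass $M=r^{-1/a}$,
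so that the radius becomes $1$. For an integer $k\geq0$, call \emph{cell} the
part of a component of $\{\hgt>k\}$ that lies at heights at most $k+3$. Apart
possibly from the root, $B(L,1)$ is contained in a cell.

By the fragmentation property, the probability that $L$ lies in a cell of mass
greater than $y$ is at most
\[
\frac1M\sum_{k\geq0}E\sum_i\chi(F_i(k),y)
=\sum_{k\geq0}E\left[\frac{\chi(\lambda(k),y)}{\lambda(k)};\lambda(k)>1\right],
\]
where $F$ and $\lambda$ now start from $M$. By Sect.\ \ref{tag}, the expected
number of $k$ with $\lambda(k)\in(2^j,2^{j+1}]$ is at most $C2^{ja}$ for
$j\geq0$.
\end{proof}

\begin{lmm}\label{expo}
Let $f\geq0$ be Lipschitz on $[0,\infty)$ with $f(z)=z$ on $[0,1]$, and set
$\Delta(z,\s)=\sum_jf(zs_j)-f(z)$. Let $m>1$ and $\omega>0$, and suppose that
\begin{equation}\label{drift}
z^{-a}\int_S\big(e^{\omega\Delta(z,\s)^+}-1\big)\nu(\dd\s)\leq C_1\omega f(z),
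\qquad1<z\leq m.
\end{equation}
Then, with $\omega'=\omega e^{-3C_1}/2$,
\[
\chi(m,y)\leq\frac{e^{-\omega'y}}{\omega'}\big(e^{\omega f(m)}-1\big).
\]
\end{lmm}

\begin{proof}
Start $F$ from mass $m$, and set
\[
Y_h=\sum_{F_i(h)>1}f(F_i(h))+\Big(m-\sum_{F_i(h)>1}F_i(h)\Big).
\]
The fragments heavier than $1$ form finitely many lines of descent, there is no
erosion, and $f(z)-z$ is Lipschitz and vanishes on $[0,1]$. So $Y$ is a bounded
pure jump process of finite variation. It jumps by $\Delta(z,\s)$ when a
fragment of mass $z>1$ splits into $z\s$.

Let $\omega_h=\omega e^{-C_1h}$. By convexity, \eqref{drift} still holds with
$\omega_h$ in place of $\omega$. Hence the compensator of $e^{\omega_hY_h}$ has
density at most
\[
C_1\omega_he^{\omega_hY_h}\Big(-Y_h+\sum_{F_i(h)>1}f(F_i(h))\Big)\leq0.
\]
Since $Y_0=f(m)$ and $Y_3\geq X_m$, we get
$E[e^{2\omega'X_m}]\leq e^{\omega f(m)}$. Finally,
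$e^{2\omega'X}-1\geq\omega'Xe^{\omega'y}$ when $X>y$.
\end{proof}

We apply these lemmas in three cases, with $C_1$ independent of $m$ each time.
Note that $\Delta(z,\s)\leq Nf(z\sigma)$ when $f$ is non-decreasing. Note also
that for $\varphi_d(u)=\min(u,u^d)$ with $0<d<1$,
\begin{equation}\label{parts}
\int_S\varphi_d(z\sigma)\,\nu(\dd\s)
\leq\int_0^z\min(1,u^{d-1})\,\bar\nu(u/z)\,\dd u.
\end{equation}

\medskip\noindent\emph{Case 1: $a\geq1$.} Take $f(z)=z^{1-a}$ for $z\geq1$, and
$\omega=1$. Then $\Delta\leq\min(N,Cz\sigma)$, which gives \eqref{drift}. Thus
$\chi(m,y)\leq Cm^{1-a}e^{-cy}$, and
\begin{equation}\label{Q1}
Q(n,y)\leq Cn^2e^{-cy}.
\end{equation}

\noindent\emph{Case 2: $a<1$ and $\bar\nu(x)=O(x^{-a}(\log(1/x))^b)$ with
$b\geq1$.} Fix $\eps>0$ with $2\eps<\min(a,1-a)$. Take $f(z)=(1+\log z)^b$ for
$z\geq1$, and $\omega=\eps N^{-1}(1+\log m)^{1-b}$. For $u\leq m$ we have
$\omega Nf(u)\leq\eps(1+\log^+u)$. Using $e^v-1\leq ve^v$, we get
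$e^{\omega\Delta^+}-1\leq C\omega\,\varphi_{2\eps}(z\sigma)$. By \eqref{parts},
the integral of $\varphi_{2\eps}(z\sigma)$ is at most $Cz^af(z)$, which gives
\eqref{drift}. Thus $\chi(m,y)\leq Cm^{2\eps}\exp(-cy(1+\log m)^{1-b})$, and
\begin{equation}\label{Q2}
Q(n,y)\leq Cn\sum_{j\geq0}e^{-cj-cy(j+2)^{1-b}}\leq Cn\exp(-cy^{1/b}).
\end{equation}

\noindent\emph{Case 3: $\bar\nu(x)=O(x^{-\gamma})$ with $a<\gamma<1$.} Take
$f=\varphi_{\gamma-a}$ and $\omega=1/f(m)$. Then $\omega\Delta\leq N$, so
$e^{\omega\Delta^+}-1\leq C\omega f(z\sigma)$. By \eqref{parts}, the integral of
$f(z\sigma)$ is at most $Cz^\gamma=Cz^af(z)$, which gives \eqref{drift}. Thus
$\chi(m,y)\leq Cm^{\gamma-a}\exp(-cym^{a-\gamma})$, and
\begin{equation}\label{Q3}
Q(n,y)\leq Cn\sum_{j\geq0}2^{j(\gamma-1)}\exp\big(-cy2^{-j(\gamma-a)}\big)
\leq Cny^{-\kappa}.
\end{equation}

\subsection{Bounded degrees: upper bound}

A ball is heavy when it meets a branch that carries many small subtrees. For
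$a<1$, set
\[
G(z)=\int_S\sigma\,\one_{\{\sigma\leq1/z\}}\,\nu(\dd\s),\qquad
\Psi(z)=z^{1-a}G(z).
\]

\begin{lmm}\label{thick}
Let $a<1$. There is $c>0$ such that, whenever $z$ and $\Psi(z)$ are large
enough, $T\geq1$, $\log z\leq n/(2a)$ and $P(\xi_T\leq n/(2a))\geq3/4$,
\[
Q(n,c\Psi(z))\geq c\min(1,TG(z)).
\]
\end{lmm}

\begin{proof}
Call an atom $(t,\s,i)$ \emph{small} if $\sigma\leq1/z$. Let $\tau$ be the time
of the first small atom with $i\geq2$. It is exponential with rate $G(z)$, so
$P(1/2\leq\tau\leq T)\geq c\min(1,TG(z))$. Condition on $\tau=t\in[1/2,T]$. The
earlier atoms then form the original Poisson process with the small atoms having
$i\geq2$ removed.

Let $\Sigma$ be the sum of $\sigma$ over the small atoms in the window
$[t-z^{-a},t)$. Its mean is at least $\Psi(z)/(2z)$, and its variance is at most
$1/z$ times its mean. So, with conditional probability at least $1/2$,
\[
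\xi_{t-}\leq\frac n{2a},\qquad\xi_{t-}-\xi_{(t-z^{-a})-}\leq\log2,\qquad
\Sigma\geq\frac{\Psi(z)}{4z}.
\]
Suppose that this holds, and put $m=e^{-\xi_{t-}}$. The window is a segment of
length at most $(2m/z)^a$. Its small atoms give side subtrees of masses at most
$2m/z$, with total mass at least $m\Psi(z)/(4z)$. After time $t$, the subtree
containing $L$ has mass at most $m/z$.

By \eqref{short}, with probability at least $1/4$ this last subtree is short and
short subtrees carry half of the side mass. Then, for $r=(2A+1)(2m/z)^a$, which
lies in $[e^{-n},1]$,
\[
\mu(B(L,r))\geq\frac{m\Psi(z)}{8z}>c\Psi(z)r^{1/a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Taking $T=1$ and $n=\lceil z\rceil$ in Lemma \ref{thick} gives, for $a<1$,
\begin{equation}\label{thick1}
Q(n,c\Psi(z))\geq c\Psi(z)z^{a-1}\geq1/n\qquad
\text{when $z$ and $\Psi(z)$ are large.}
\end{equation}

(i) Take $\ell(u)=1+\log u$. If the condition on $\bar\nu$ holds, then
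$\theta_g<\infty$ by \eqref{Q1} or \eqref{Q2}, so $c_g>0$. Corollary \ref{C1}
gives $c_g<\infty$.

If the condition fails, then $a<1$ and $\limsup_{z\to\infty}\Psi(z)/\log
z=\infty$. Indeed $\nu(1/(2z)<\sigma\leq1/z)\leq2z^a\Psi(z)$, so a bound
$\Psi(z)=O(\log z)$ would give the condition by summing over dyadic $z$. By
\eqref{thick1}, Lemma \ref{rough} applies with every $\theta$, and $c_g=0$.

In (ii) and (iii), we use the inequality
$G(z)\geq(Mz)^{-1}\big(\bar\nu(1/(Mz))-\bar\nu(1/z)\big)$, where $M$ is a large
constant.

(ii) Here $\Psi(z)\geq c(\log z)^b$. So $c_g<\infty$ by \eqref{thick1} and Lemma
\ref{rough}, while $c_g>0$ by \eqref{Q2}.

(iii) The integral converges if and only if $\sum_k2^k\ell(2^k)^{-\kappa}$ does.
In that case $\theta_g=0$ by \eqref{Q3}, so $c_g=\infty$.

For the converse, note that $G(z)\geq cz^{\gamma-1}$. Moreover $\xi$ has finite
mean, since $\sum_is_i\log(1/s_i)\leq C\sigma\log(e/\sigma)$. Fix $\theta>0$,
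and apply Lemma \ref{thick} with $T=cn$ and $z=M'\ell(n)^{1/(\gamma-a)}$, where
$M'$ is large in terms of $\theta$. For large $n$ we get
\[
Q(n,\theta\ell(n))\geq c_\theta\min(1,n\ell(n)^{-\kappa}).
\]
If the integral diverges, it follows that $\theta_g=\infty$, so $c_g=0$.
\end{proof}

\subsection{The stable tree}

This section is independent of the previous ones. Put $\kappa=\beta-1$, so that
$1/a=\beta/\kappa=1+1/\kappa$. Under $\mathbf N$, the tree is coded by the
height process of an excursion of a spectrally positive stable process, with
L\'evy measure $\pi(\dd r)=c\,r^{-1-\beta}\dd r$. The branchpoints correspond to
the jumps of this process \cite[Sect.\ 4]{DLG05}. We call the jump the
\emph{size} of the branchpoint.

For $v\in\T$, let $\mathcal A_v$ be the set of pairs $(d(u,v),{\rm size}(u))$,
where $u\neq v$ ranges over the branchpoints of $[[\varnothing,v]]$. Let
$\mathcal P_h$ be a Poisson process on $(0,h)\times(0,\infty)$ with intensity
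$\dd x\,r\pi(\dd r)$. By \cite[Proposition 3.1.3]{DLG02}, for $f\geq0$,
\[
\mathbf N\Big[\int\mu(\dd v)f(\hgt(v),\mathcal A_v)\Big]
=\int_0^\infty E[f(h,\mathcal P_h)]\,\dd h.
\]
In particular, every segment of positive length contains branchpoints. At a jump
time, $\hgt(v)$ and $\mathcal A_v$ are determined by the strict past of the
stable process. The compensation formula thus gives
\begin{equation}\label{nodes}
\mathbf N\Big[\sum_{v:\,{\rm size}(v)\geq r}f(\hgt(v),\mathcal A_v)\Big]
=\pi([r,\infty))\int_0^\infty E[f(h,\mathcal P_h)]\,\dd h.
\end{equation}
We have $\pi([r,\infty))=c_1r^{-\beta}$ and
$\int_r^\infty z\,\pi(\dd z)=c_2r^{-\kappa}$ for some $c_1,c_2>0$.

\begin{proof}[Proof of Theorem \ref{T4}]
We cover the tree by balls centered at large branchpoints. The meaning of
``large'' at each scale is tuned to the remainder of the series.

(i) Fix $\eps>0$ and integers $n_0<n_1$ with $2^{2-n_0}\leq\eps$. For
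$n\geq n_0$, set
\[
\rho_n=2^{-n}+2^{-n_1},\qquad
w_n=\big(2^{n/a}g(2^{2-\min(n,n_1)})\big)^{-\kappa},\qquad
R_n=\sum_{k\geq n}w_k.
\]
Then $g(2\rho_n)\leq2^{-n/a}w_n^{-1/\kappa}$. Since $g$ is non-decreasing,
$w_{n+1}\geq2^{-\beta}w_n$, with equality for $n\geq n_1$. Hence $R_n<\infty$
and $R_n\leq5R_{n+1}$. Define $p_n$ and $r_n$ by
\[
p_n=\log\frac{R_n}{R_{n+1}}\leq\frac{5w_n}{R_n},\qquad
c_2\,2^{-n-1}r_n^{-\kappa}=\frac{p_n}a.
\]
For $n\geq n_1$, $p_n$ is constant, so $r_n\to0$.

Say that a branchpoint $v$ is \emph{kept at stage $n$} if it has size at least
$r_n$ and if, for each $k$ with $n_0\leq k<n$, it has no strict ancestor of size
at least $r_k$ within distance $\rho_k-\rho_n$.

Let $x\in\T$ have height in $[\eps,1/\eps]$. It has a branchpoint among its
ancestors within distance $2^{-n_1}$. So there is a least $n\geq n_0$ such that
$x$ has an ancestor $v$ of size at least $r_n$ within distance $\rho_n$. By
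minimality, $v$ is kept at stage $n$. Therefore $\{\eps\leq\hgt\leq1/\eps\}$ is
covered by the balls $B(v,\rho_n)$, where $n\geq n_0$ and $v$ is kept at stage
$n$ with height in $[\eps/2,1/\eps]$.

The intervals $(\rho_{k+1}-\rho_n,\rho_k-\rho_n]$, $n_0\leq k<n$, are disjoint,
lie in $(0,\eps/2)$, and have lengths $2^{-k-1}$. By \eqref{nodes}, at heights
above $\eps/2$, the mean number of branchpoints kept at stage $n$ per unit of
height is at most
\begin{align*}
c_1r_n^{-\beta}\exp\Big(-\sum_{k=n_0}^{n-1}c_2\,2^{-k-1}r_k^{-\kappa}\Big)
&=C\,(2^np_n)^{1/a}\Big(\frac{R_n}{R_{n_0}}\Big)^{1/a}\\
&\leq C\Big(\frac{2^nw_n}{R_{n_0}}\Big)^{1/a},
\end{align*}
where $C$ depends only on $\beta$. Since $1/a-1/\kappa=1$, the sum of
$g({\rm diam})$ over our covering has $\mathbf N$-integral at most
\[
\frac C\eps\,R_{n_0}^{-1/a}\sum_{n\geq n_0}w_n=\frac C\eps\,R_{n_0}^{-1/\kappa}.
\]
By assumption, $R_{n_0}\to\infty$ as $n_1\to\infty$. All diameters are at most
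$2^{2-n_0}$, and $n_0$ is arbitrarily large. Fatou's lemma then shows that
$\Ha^g(\{\eps\leq\hgt\leq1/\eps\})=0$ $\mathbf N$-a.e., and we let $\eps\to0$.

Under $\mathbf N$, given its mass $m$, the tree is the normalized one with
distances multiplied by $m^a$. Choosing $m>1$ outside a null set and using the
monotonicity of $g$ gives the statement for the normalized tree.

(ii) Run the same construction for the gauge $\tilde g(r)=rg(r)$, which
satisfies the assumption of (i), with $\eps<\min(h,1/h)$. To cover $\T(h)$, we
only need at stage $n$ the branchpoints with heights in $[h-\rho_n,h]$. In the
mean of the sum of $g({\rm diam})$, the factor $g(2\rho_n)/\eps$ is thus
replaced by $\rho_ng(2\rho_n)\leq\tilde g(2\rho_n)$. We conclude as before.
\end{proof}

\section{The height function}\label{height}

Write $H=H_F$. By \cite[Sect.\ 4.1 and 4.2]{HM}, the subtrees correspond to the
interval components of the sets $\{H>h\}$, and masses correspond to lengths. At
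each branchpoint, independently, the subtrees are placed in exchangeable random
order. We take $L$ to be the leaf coded by an independent uniform point $U$.

Each atom $(t,\s,i)$ of Sect.\ \ref{tag} then carries a mark $Y$, the sum of the
$s_j$ that are placed to the left of $s_i$. At this atom, the left endpoint of
the interval containing $U$ moves to the right by $e^{-\xi_{t-}}Y$. The sums on
the left and on the right have the same law, and add up to $1-s_i\geq\sigma$. By
subadditivity of $x\mapsto1-e^{-qx}$,
\[
\Phi_{\rm left}(q):=\int_S\sum_is_i\,E[1-e^{-qY}\mid\s,i]\,\nu(\dd\s)
\geq\tfrac12\Phi(q).
\]

\subsection{H\"older-continuity of $H_F$}

Fix $0<\gamma<\gamma'<\vartheta\wedge a$, so that
$\Phi_{\rm left}(q)\geq cq^{\gamma'}$ for $q\geq1$. Let $x=2^{-n}$ and
$\delta=x^\gamma$. If $\Sigma_t$ is the sum of the moves of the left endpoint up
to time $t$, then
\[
\exp\Big(-\Sigma_t/x+\int_0^t\Phi_{\rm left}(e^{-\xi_u}/x)\,\dd u\Big)
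\]
is a positive local martingale. In terms of heights, the integral grows at rate
$\lambda^{-a}\Phi_{\rm left}(\lambda/x)$. This rate is at least
$cx^{-\gamma'}$ as long as $\lambda>x$, because $\gamma'<a$. By optional
stopping, for each integer $k\geq0$, the probability that
$\lambda((k+1)\delta)>x$ and that the left endpoint moves by at most $x$ between
heights $k\delta$ and $(k+1)\delta$ is at most $\exp(1-cx^{\gamma-\gamma'})$.
The same holds on the right.

Call a component $J$ of $\{H>(k+1)\delta\}$ \emph{bad} if it has length greater
than $x$, and if one of its endpoints is within distance $x$ of the
corresponding endpoint of the component of $\{H>k\delta\}$ containing $J$. Given
$H$, a bad component contains $U$ with probability greater than $x$. So the
probability that there is a bad component, for some $k$, is at most
\[
P(\zeta>1/x)+Cx^{-2}\delta^{-1}\exp(-cx^{\gamma-\gamma'}).
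\]
This is summable in $n$. So is the right-hand side of \eqref{fine} for a large
exponent, since $\gamma<a$. Hence a.s., for all large $n$, there is no bad
component, and every subtree of mass at most $x$ has height at most $\delta$.

For such an $n$, suppose that $|s-s'|\leq x$ and $H(s)>H(s')+3\delta$. Let
$k=\lceil H(s')/\delta\rceil$. The component $J$ of $\{H>(k+1)\delta\}$
containing $s$ codes a subtree of height greater than $\delta$, so its length
exceeds $x$. The component of $\{H>k\delta\}$ containing $J$ does not contain
$s'$. Hence $J$ is bad, a contradiction. Therefore
$|H(s)-H(s')|\leq3\cdot2^{-n\gamma}$ whenever $|s-s'|\leq2^{-n}$ and $n$ is
large, and $H$ is H\"older-continuous of order $\gamma$.

\subsection{Maximal H\"older exponent}

Let $\gamma>a$. The member of $\Lambda_x$ containing $L$ is coded by an interval
of length $m\leq x$, on which $H$ oscillates by $m^a\zeta'$, where $\zeta'$ has
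the law of $\zeta$. The $\gamma$-H\"older constant of $H$ is thus at least
$x^{a-\gamma}\zeta'$. Letting $x\to0$ shows that it is a.s.\ infinite.

Let now $\vartheta<\gamma_1<\gamma_2<\gamma$. As in \cite{HM}, we look at $H$
near $0$. Choose $q_n\to\infty$ with $\Phi(q_n)\leq q_n^{\gamma_1}$, and put
$t_n=q_n^{-\gamma_2}$. For $q\geq1$, the Laplace exponent of $\xi$ at $q$ is at
most $\int(1-s_1^q+\sigma)\nu(\dd\s)\leq C\Phi(q)$. So
\[
P(\xi_{t_n}>1/q_n)\leq Ct_n\Phi(q_n)\longrightarrow0,
\]
and a.s.\ $\xi_{t_n}\leq1/q_n$ for infinitely many $n$. For such $n$, the
interval containing $U$ at time $t_n$ has length at least $1-1/q_n$. Its left
endpoint $s$ therefore satisfies $s\leq1/q_n$, while
\[
H(s)=\int_0^{t_n}e^{-a\xi_u}\dd u\geq e^{-a}q_n^{-\gamma_2}.
\]
Since $H(0)=0$, the function $H$ is not H\"older-continuous of order $\gamma$.
This completes the proof of Theorem \ref{T5}.\hfill$\square$

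\end{document}
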